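\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemme}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\wh}{\widehat}
\newcommand{\e}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\h}{{\rm h}}
\newcommand{\sk}{s_{\rm crit}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The sharp radius of analyticity]{The sharp radius of analyticity for semi-linear parabolic systems and the Navier-Stokes equations}
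\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a bounded term, the optimal lower bound near $t=0$ for $R(t)^2/t$, where $R(t)$ is the radius of analyticity in space of the solution to a scale-invariant semi-linear parabolic system on $\R^d$. If the data have $\delta>0$ Sobolev derivatives more than the critical number, then $R(t)^2/t-2\delta|\log t|-(2\delta+d)\log|\log t|$ tends to infinity. For the three-dimensional Navier-Stokes equations with data in $H^s$, incompressibility gives the stronger conclusion that $R(t)^2/t-(2s-1)|\log t|-(2s+4)\log|\log t|$ tends to infinity. We show that neither divergence has a rate, by constructing real solutions with complex singularities at the predicted distance. We also prove that the known result for critical data is optimal, and we find the sharp large-time bound for decaying Navier-Stokes flows.
\end{abstract}

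\maketitle

\section{Introduction}
This paper is concerned with the parabolic systems
$$
{\rm (SP)}\qquad \partial_tU-\Delta U=A(D)(U\otimes\dots\otimes U)\,,\qquad U_{|t=0}=U_0\,,
$$
for $U:\R^+\times\R^d\to\C^N$. The tensor product has $k\geq2$ factors, and the symbol $A(\xi):(\C^N)^{\otimes k}\to\C^N$ is bounded on the unit sphere and homogeneous of degree $\beta\in[0,2[$. This is the class studied by Chemin, Gallagher and Zhang \cite{CGZ}. It is preserved by the rescaling
\begin{equation}\label{scaling}
U^\lam(t,x)=\lam^{-\alpha}U(t/\lam^2,x/\lam)\,,\qquad \alpha=\frac{2-\beta}{k-1}\,,
\end{equation}
and, as in \cite{CGZ}, we assume that $\alpha\leq d/k$. The critical Sobolev exponent is $\sk=d/2-\alpha\geq0$, and we always write
$$
s=\sk+\delta\,,\qquad\delta\geq0\,.
$$
The main example is the incompressible Navier-Stokes system in $\R^3$,
$$
{\rm (NS)}\qquad \partial_tu-\Delta u=-\PP\dive(u\otimes u)\,,\qquad \dive u=0\,,\qquad u_{|t=0}=u_0\,,
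$$
where $\PP$ is the Leray projector. Here $k=2$, $\alpha=\beta=1$ and $\sk=1/2$. Data for (NS) are always divergence free.

We normalize the Fourier transform by $f(x)=\int e^{ix\cdot\xi}\wh f(\xi)\,d\xi$ and set $\|f\|_{\dot H^s}=\||\xi|^s\wh f\|_{L^2}$. To treat homogeneous and inhomogeneous data together, we use the space $E^s$ with norm
$$
\|f\|_{E^s}=\|\wh f\|_{L^1(|\xi|\leq1)}+\|f\|_{\dot H^s}\,.
$$
It contains $H^s$, and it equals $\dot H^s$ when $s<d/2$. By \emph{the solution} of (SP) we mean the limit of the Picard iterates of Duhamel's formula. For small times this is the usual strong solution, and the one considered in \cite{CGZ,HS,LZ}. Its radius of analyticity is
$$
R(t)=\sup\bigl\{r\geq0\,:\ e^{r|\xi|}\wh U(t,\xi)\ \hbox{is square integrable outside some ball}\bigr\}\,.
$$

Lower bounds of the form $R(t)\geq c\sqrt t$ are classical, see \cite{FT,GK,LR}. Herbst and Skibsted \cite{HS} discovered that for (NS) with data in $H^s$, $1/2<s<3/2$, one gains a factor $|\log t|^{1/2}$. The best results known to us for Sobolev data are the following; see \cite{HZ} for data in $L^p$.

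\begin{theo}[\cite{CGZ,LZ}]\label{known}
{\sl
\begin{itemize}
\item[(a)] Let $1/k<\alpha\leq d/k$ and $U_0\in\dot H^s$. If $0<\delta<\alpha$, then
$$\liminf_{t\to0}\frac{R(t)}{\sqrt{t|\log t|}}\geq\sqrt{2\delta}\,.$$
If $\delta=0$, then $R(t)/\sqrt t\to\infty$ as $t\to0$.
\item[(b)] For {\rm(NS)} with $u_0\in H^s$ and $s>1/2$,
$$\lim_{t\to0}\Bigl(\frac{R(t)^2}t-(2s-1)|\log t|-(2s-1)\log|\log t|\Bigr)=+\infty\,.$$
\end{itemize}}
\end{theo}

Part (a) is from \cite{CGZ}. Part (b) is due to Li and Zhang \cite{LZ}, and also holds for a class of quadratic systems modelled on (NS). Herbst and Skibsted asked whether their bounds are optimal. Part (b) improves them at second order, but to our knowledge no matching upper bound was available for (NS), even at leading order. Upper bounds for model equations can be found in \cite{HS} and \cite{CLNZ}.

Our first result is a better lower bound, valid for every $\delta>0$.

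\begin{theo}\label{lower}
{\sl Let $\delta>0$ and $U_0\in E^s$.
\begin{itemize}
\item[(a)] The solution of {\rm(SP)} exists for small times and satisfies
$$\lim_{t\to0}\Bigl(\frac{R(t)^2}t-2\delta|\log t|-(2\delta+d)\log|\log t|\Bigr)=+\infty\,.$$
\item[(b)] For {\rm(NS)} one has the stronger estimate
$$\lim_{t\to0}\Bigl(\frac{R(t)^2}t-(2s-1)|\log t|-(2s+4)\log|\log t|\Bigr)=+\infty\,.$$
\end{itemize}}
\end{theo}

Applied to (NS), part (a) would give the coefficient $2s+2$. The last two units come from the divergence-free condition. We treat both cases together by setting $\nu=0$ for a general system and $\nu=1/2$ for (NS), and
\begin{equation}\label{defF}
F(t)=2\delta|\log t|+(2\delta+d+4\nu)\log|\log t|\,.
\end{equation}
Theorem \ref{lower} then says that $R(t)^2/t-F(t)\to+\infty$.

Our main result is that this cannot be improved. We call (SP) \emph{nondegenerate} if $A$ is real analytic near some unit vector $\om$, and $A(\om)({\bf v}\otimes\dots\otimes{\bf v})={\bf v}$ for some nonzero ${\bf v}\in\C^N$. Every scalar equation whose symbol is real analytic and nonzero near some point is nondegenerate. This includes $\partial_tU-\Delta U=\pm|D|^\beta U^k$, so there are examples for all admissible $(d,k,\beta)$. The system (NS) is degenerate.

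\begin{theo}\label{upper}
{\sl Consider either a nondegenerate system {\rm(SP)}, with $\nu=0$, or the system {\rm(NS)}, with $\nu=1/2$. Let $K$ be any positive function on $]0,\infty[$ which tends to infinity at $0$ and at $\infty$.
\begin{itemize}
\item[(a)] Let $\delta>0$. For a dense set of real data in $H^s$, there is a sequence $t_j\to0$ such that
$$\frac{R(t_j)^2}{t_j}\leq F(t_j)+K(t_j)\,.$$
In particular, the constant $\sqrt{2\delta}$ of Theorem {\rm\ref{known}} is optimal.
\item[(b)] There are real data, arbitrarily small in $\dot H^{\sk}$, whose global solution satisfies $R(t)^2\leq K(t)\,t$ along a sequence of times tending to $0$ and along a sequence tending to $\infty$.
\end{itemize}}
\end{theo}

Part (b) shows that no rate can be attached to the case $\delta=0$ of Theorem \ref{known}. The same is true of \cite[Corollary 1.1]{CGZ}, which states that $R(t)/\sqrt t\to\infty$ as $t\to\infty$ for global solutions of (NS) in $\dot H^{1/2}$.

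For global solutions of finite energy more is known. Herbst and Skibsted \cite[Theorem 1.1]{HS} proved that $\|u(t)\|_{L^2}=O(t^{-\sigma/2})$ implies $\liminf_{t\to\infty}R(t)/\sqrt{t\log t}\geq\sqrt{2\sigma+1}$, and left the optimality open for (NS). Our method also applies to this problem.

\begin{theo}\label{large}
{\sl Let $\sigma\geq0$ and $G(t)=(2\sigma+1)\log t+(4-2\sigma)\log\log t$.
\begin{itemize}
\item[(a)] If $u\in C([0,\infty[;H^{1/2}(\R^3))$ is a real solution of {\rm(NS)} and $\|u(t)\|_{L^2}=O(t^{-\sigma/2})$ as $t\to\infty$, then
$$\liminf_{t\to\infty}\Bigl(\frac{R(t)^2}t-G(t)\Bigr)>-\infty\,.$$
\item[(b)] If $0<\sigma\leq5/2$, there is such a solution for which this lower limit is finite.
\end{itemize}}
\end{theo}

The upper bounds above hold along sequences of times, and we make no such claim for all times. We also make no optimality claim for other degenerate systems, such as the two-dimensional Navier-Stokes equations.

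Let us describe the proofs. The lower bound uses exponential weights whose exponent is linear in time, as in \cite{GK,HS,CGZ}, and treats low frequencies separately, as in \cite{LZ}. The improvement comes from the exponent $|\xi|+\om\cdot\xi$, where $\om$ is a unit vector. The term $\om\cdot\xi$ makes the weighted heat kernel concentrate on a ball instead of a spherical shell. The strict subadditivity of $|\xi|$ penalizes the interaction of non-parallel frequencies, while parallel frequencies do not interact in (NS).

For the upper bound we start from complex data whose Fourier transform is concentrated near one point, as in the work of Li and Sinai \cite{LS}. When the width of this wave packet is set to zero, (NS) becomes a Prandtl-type system. That system closes on an axis, a feature used by E and Engquist \cite{EE}, and on the axis all coefficients are positive, as in the model of Montgomery-Smith \cite{MS}. We then pass to packets of positive width, and from complex to real data, by subharmonicity with respect to parameters. Arguments of this kind are familiar in dynamical systems \cite{He,PM}.

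\section{Proof of Theorem \ref{lower}}\label{S2}
Write $\cP(U_1,\dots,U_k)=A(D)(U_1\otimes\dots\otimes U_k)$ and
$$
\cB(U_1,\dots,U_k)(t)=\int_0^te^{(t-t')\Delta}\cP(U_1,\dots,U_k)(t')\,dt'\,.
$$
For (NS) we take $A(\xi)(u\otimes v)=-i(u\cdot\xi)\PP(\xi)v$, and all spaces below consist of divergence-free fields. Functions may be complex valued, and the dot product is bilinear. Unless stated otherwise, constants depend only on the system and on $s$.

The Picard iterates for the data $f$ are $U^{(0)}=0$ and $U^{(m+1)}=e^{t\Delta}f+\cB(U^{(m)},\dots,U^{(m)})$. We shall use the contraction principle in the following form. If $\cB$ has norm at most $\gamma$ on a Banach space $X$, and $k\gamma(2M)^{k-1}\leq1/2$, then the iterates converge in the ball of radius $2M$ of $X$, uniformly over all $f$ with $\|e^{t\Delta}f\|_X\leq M$.

Fix a unit vector $\om$. For $t\geq1$ define
$$
w_t(\xi)=e^{(t-1)(|\xi|+\om\cdot\xi)}\,,\qquad \fm(\xi)=1+|\xi|^{-\nu}\,,\qquad
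[f]_t=t^{d/4}\|\fm w_t\wh f\|_{L^1}+\|w_t\wh f\|_{L^2}\,.
$$
Since $w_t(\xi+\zeta)\leq w_t(\xi)w_t(\zeta)$, we have
\begin{equation}\label{general}
w_t\,|\cF\cP(U_1,\dots,U_k)|\leq C|\xi|^\beta\,(w_t|\wh U_1|)\star\dots\star(w_t|\wh U_k|)\,.
\end{equation}
We also record the identity
\begin{equation}\label{symbol}
|\xi|+\om\cdot\xi-|\xi|^2=1-\tfrac12(|\xi|-1)^2-\tfrac12|\xi-\om|^2\,,
\end{equation}
whose right-hand side is at most $1-(|\xi|-1)^2$. The next lemma contains the two gains provided by the weight.

\begin{lemme}\label{weight}
{\sl Let $t\geq1$.
\begin{itemize}
\item[(a)] If $r>d/2$, then $[e^{(t-1)\Delta}f]_t\leq C_re^t\|f\|_{H^r}$.
\item[(b)] For {\rm(NS)}, if $\dive u=0$, then
$w_t|\cF\cP(u,v)|\leq Ct^{-1/2}|\xi|\,(\fm w_t|\wh u|)\star(w_t|\wh v|)$.
\end{itemize}}
\end{lemme}

\begin{proof}
By \eqref{symbol}, $w_te^{-(t-1)|\xi|^2}\leq e^te^{-(t-1)|\xi-\om|^2/2}$. This gives the $L^2$ part of (a). The $L^1$ part follows from the Cauchy-Schwarz inequality and
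$$
\int\fm(\xi)^2\langle\xi\rangle^{-2r}e^{-(t-1)|\xi-\om|^2}d\xi\leq C_rt^{-d/2}\,.
$$
For $t\leq2$ this bound holds because $\fm^2\langle\xi\rangle^{-2r}$ is integrable. For $t\geq2$ the region $|\xi|\leq1/2$ contributes an exponentially small amount, and elsewhere $\fm$ is bounded.

To prove (b), let $\vartheta$ be the angle between $\xi$ and $\zeta$. Since $\wh u(\zeta)\cdot\zeta=0$, we have $|\wh u(\zeta)\cdot\xi|\leq|\xi|\,|\wh u(\zeta)|\sin\vartheta$. Moreover $|\xi-\zeta|\geq|\xi|-|\zeta|\cos\vartheta$, so that
$$
|\zeta|+|\xi-\zeta|-|\xi|\geq|\zeta|(1-\cos\vartheta)\geq\tfrac12|\zeta|\sin^2\vartheta\,.
$$
Therefore
$$
\frac{w_t(\xi)\sin\vartheta}{w_t(\zeta)w_t(\xi-\zeta)}\leq e^{-(t-1)|\zeta|\sin^2\vartheta/2}\sin\vartheta
\leq\min\bigl(1,((t-1)|\zeta|)^{-1/2}\bigr)\leq Ct^{-1/2}\fm(\zeta)\,.
$$
Integration in $\zeta$ gives (b).
\end{proof}

Let $\|f\|_\cA=\|\wh f\|_{L^1}+\|f\|_{\dot H^s}$. Since $s\geq0$, this is an algebra norm up to a constant, and it depends only on $|\wh f|$. The following proposition is the heart of the lower bound. It is written in units in which the dominant frequency is $1$ and the time $L$ is large.

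\begin{prop}\label{key}
{\sl Let $\delta>0$. There are positive constants $c_0$, $L_0$ and $C$ with the following property. Let $L\geq L_0$ and $f=f_1+f_2$, where
\begin{equation}\label{hyp}
\|e^{3L|D|}f_1\|_\cA\leq L^{-d-2}\,,\qquad\|f_2\|_{H^s}\leq c_0L^{d/4+\nu}e^{-L}\,.
\end{equation}
Then the Picard iterates for $f$ converge on $]0,L]$. At time $L$ their Fourier transforms converge in $L^2(|\xi|\geq1)$, uniformly in $f$. For every unit vector $\om$ the solution satisfies
\begin{equation}\label{concl}
\|e^{2(L-1)\om\cdot\xi}\,\wh U(L)\|_{L^2(|\xi|\geq1)}\leq CL^{d/4+\nu}\,.
\end{equation}
In particular $R(L)\geq2(L-1)$.}
\end{prop}

\begin{proof}
Put $a=c_0L^{d/4+\nu}e^{-L}$ and $b=L^{-d-2}$. We take $c_0\leq1$ and $L$ so large that $a\leq1/L$. The constants $C$ below do not depend on $c_0$, $L$ or $\om$.

We have $\alpha\leq d/k$, and also $k\alpha=2-\beta+\alpha\leq(2-\beta)+2$. Hence we can choose positive numbers $\theta,\kappa,\theta'$ such that
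\begin{equation}\label{exponents}
k\theta<d\,,\qquad\beta+k\theta+\theta'<2\,,\qquad k\kappa<1\,,\qquad\alpha-\delta\leq\theta+2\kappa\leq\alpha\,.
\end{equation}
Let $X_1$ and $X_2$ be the Banach spaces of functions on $]0,L]\times\R^d$ with norms
\begin{align*}
\|V\|_{X_1}&=b^{-1}\sup_{0<t\leq L}\|e^{3L|D|}V(t)\|_\cA\,,\\
\|W\|_{X_2}&=a^{-1}\Bigl(\sup_{0<t\leq1}t^\kappa\|W(t)\|_{H^{d/2-\theta}}+\sup_{1\leq t\leq L}e^{-t}[W(t)]_t\Bigr)\,.
\end{align*}
We work in $X=X_1+X_2$. Clearly $\|e^{t\Delta}f_1\|_{X_1}\leq1$. Since $d/2-\theta-2\kappa\leq s$, heat smoothing and Lemma \ref{weight}(a), applied to $e^\Delta f_2$, give $\|e^{t\Delta}f_2\|_{X_2}\leq C$. We claim that
\begin{equation}\label{normB}
\cB\ \hbox{has norm at most}\ C(c_0+1/L)\ \hbox{on}\ X\,.
\end{equation}
By multilinearity it suffices to estimate $\cB=\cB(U_1,\dots,U_k)$ when $j$ of the arguments are in the unit ball of $X_2$ and the others are in the unit ball of $X_1$. We write $\cP=\cP(U_1,\dots,U_k)$.

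\smallskip\noindent\emph{The case $j=0$.} The weight $e^{3L|\xi|}$ is submultiplicative and $|\xi|^\beta e^{-\tau|\xi|^2}\leq C\tau^{-\beta/2}$. Therefore $\|\cB\|_{X_1}\leq Cb^{k-1}L^{1-\beta/2}\leq C/L$.

\smallskip\noindent\emph{The case $j\geq1$, times $t\leq1$.} We use the product law $H^{s_1}\cdot H^{s_2}\subset H^{s_1+s_2-d/2}$, valid for $s_1,s_2<d/2$ and $s_1+s_2>0$ (see \cite[Chapter 2]{BCD}). Since $j\theta<d$, it shows that a product of $j$ elements of $H^{d/2-\theta}$ lies in $H^{d/2-j\theta}$. Multiplication by $V$ on the latter space has norm at most $C\|\langle\xi\rangle^{d/2}\wh V\|_{L^1}$, which is at most $Cb$ for the $X_1$ arguments. As $k\geq2$ and $a,b\leq1/L$, we obtain
$$
\|\cP(t')\|_{H^{d/2-j\theta-\beta}}\leq Ca^jb^{k-j}t'^{-j\kappa}\leq CaL^{-1}t'^{-j\kappa}\,.
$$
Consequently
$$
t^\kappa\|\cB(t)\|_{H^{d/2-\theta}}\leq CaL^{-1}t^\kappa\int_0^t(t-t')^{-\frac{\beta+(j-1)\theta}2}t'^{-j\kappa}dt'\leq CaL^{-1}\,.
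$$
Indeed the integral converges by \eqref{exponents}, and the resulting power of $t$ is $1-\frac\beta2-(j-1)(\frac\theta2+\kappa)$, which is at least $1-\frac\beta2-(k-1)\frac\alpha2=0$. In the same way, $\beta+j\theta+\theta'<2$ gives
\begin{equation}\label{time1}
\|\cB(1)\|_{H^{d/2+\theta'}}\leq CaL^{-1}\,.
\end{equation}

\smallskip\noindent\emph{The case $j\geq1$, times $1\leq t\leq L$.} Write
$$
\cB(t)=e^{(t-1)\Delta}\cB(1)+I(t)\,,\qquad I(t)=\int_1^te^{(t-t')\Delta}\cP(t')\,dt'\,.
$$
By \eqref{time1} and Lemma \ref{weight}(a), the first term contributes at most $C/L$ to $\|\cB\|_{X_2}$. To estimate $I$, put $g(t)=|\xi|^{-\beta}w_t|\wh\cP(t)|$. An argument $V$ from $X_1$ satisfies $\|w_t\wh V(t)\|_{L^1}\leq b$. Since $L/t\leq1+L-t$, an argument $W$ from $X_2$ satisfies
\begin{equation}\label{Wsmall}
t^{-\nu}\|\fm w_t\wh W(t)\|_{L^1}\leq c_0(L/t)^{d/4+\nu}e^{t-L}\leq Cc_0e^{(t-L)/2}\,.
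\end{equation}
It follows that
\begin{equation}\label{source}
t^{d/4}\|g(t)\|_{L^1}+\|g(t)\|_{L^2}\leq Cae^t\bigl(b+c_0e^{(t-L)/2}\bigr)\,.
\end{equation}
To see this when $\nu=0$, or for (NS) when $j=1$, use \eqref{general} and Young's inequality. One $X_2$ argument is measured in $L^1$ or in $L^2$, and the other $k-1$ arguments in $L^1$. For (NS) with $j=2$, use Lemma \ref{weight}(b) instead and apply \eqref{Wsmall} to the first argument.

Next, \eqref{symbol} gives
$$
w_t|\wh I(t)|\leq\int_1^te^{t-t'}|\xi|^\beta e^{-(t-t')(|\xi|-1)^2}g(t')\,dt'\,.
$$
Since $\nu\leq\beta$, we have $\fm(\xi)|\xi|^\beta e^{-\tau(|\xi|-1)^2}\leq C(1+\tau^{-\beta/2})$ for all $\tau>0$. Using \eqref{source}, $t\leq L$ and $t/t'\leq\min(L,1+t-t')$, we find
\begin{align*}
e^{-t}[I(t)]_t&\leq Ca\int_1^t\bigl(1+(t-t')^{-\beta/2}\bigr)(t/t')^{d/4}\bigl(b+c_0e^{-(t-t')/2}\bigr)dt'\\
&\leq Ca\bigl(bL^{1+d/4}+c_0\bigr)\leq Ca(1/L+c_0)\,.
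\end{align*}
This proves \eqref{normB}.

For $c_0$ small and $L_0$ large, the iterates therefore converge in $X$, uniformly in $f$, and $\|U\|_X\leq C$. Since $\max(1,e^{2(L-1)\om\cdot\xi})\leq w_L(\xi)\leq e^{3L|\xi|}$, we obtain the stated convergence at time $L$ and \eqref{concl}. Finally, if $r<2(L-1)$, there are finitely many unit vectors $\om_i$ such that $r|\xi|\leq\max_i2(L-1)\om_i\cdot\xi$ for all $\xi$. The iterates do not depend on $\om$, so $R(L)\geq r$.
\end{proof}

We now return to the original units. Write $f^\lam(x)=\lam^{-\alpha}f(x/\lam)$, in accordance with \eqref{scaling}. Then $\|f^\lam\|_{\dot H^s}=\lam^{-\delta}\|f\|_{\dot H^s}$, and the radius of analyticity of $U^\lam(L)$ is $\lam R(L/\lam^2)$.

\begin{lemme}\label{split}
{\sl Let $\delta>0$. There are constants $\rho,c_1\in\,]0,1[$, and for each $M>0$ a constant $L_1(M)\geq L_0$, such that $U_0^\lam$ has a decomposition satisfying \eqref{hyp} whenever $\|U_0\|_{E^s}\leq M$, $L\geq L_1(M)$, $\lam\geq e^{L/(2\delta)}$ and
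\begin{equation}\label{tail}
\|{\bf 1}_{|D|>\rho\lam}U_0\|_{\dot H^s}\leq c_1\lam^\delta L^{d/4+\nu}e^{-L}\,.
\end{equation}}
\end{lemme}

\begin{proof}
Let $\delta_1=\frac12\min(\alpha,\delta)$ and $\rho=\delta_1/(12\delta)$. Take $f_1={\bf 1}_{|D|\leq\rho}U_0^\lam$ and $f_2=U_0^\lam-f_1$. By the Cauchy-Schwarz inequality,
$$
\|f_1\|_\cA\leq\lam^{-\alpha}M\Bigl(1+\Bigl(\int_{1\leq|\xi|\leq\lam}|\xi|^{-2s}d\xi\Bigr)^{1/2}\Bigr)+\lam^{-\delta}M\leq CM\lam^{-\delta_1}\leq CMe^{-6\rho L}\,.
$$
Hence $\|e^{3L|D|}f_1\|_\cA\leq CMe^{-3\rho L}\leq L^{-d-2}$ for large $L$. Moreover $\|f_2\|_{H^s}\leq C\lam^{-\delta}\|{\bf 1}_{|D|>\rho\lam}U_0\|_{\dot H^s}$, so it suffices to take $c_1$ small.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{lower}}]
Fix $\Theta>0$ and set, for small $t$,
\begin{equation}\label{choice}
L=\tfrac14\bigl(F(t)+\Theta\bigr)\,,\qquad\lam=(L/t)^{1/2}\,.
\end{equation}
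As $t\to0$ we have $L/|\log t|\to\delta/2$. By \eqref{defF},
\begin{equation}\label{limits}
\frac{\log\lam}L\to\frac1\delta\,,\qquad
\lam^\delta L^{d/4+\nu}e^{-L}=\Bigl(\frac L{|\log t|}\Bigr)^{\frac\delta2+\frac d4+\nu}e^{-\Theta/4}\to c_\delta e^{-\Theta/4}\,,
\end{equation}
where $c_\delta>0$ does not depend on $\Theta$. The left-hand side of \eqref{tail} tends to zero, so Lemma \ref{split} and Proposition \ref{key} apply for all small $t$. The solution therefore exists up to time $t=L/\lam^2$, and $\lam R(t)\geq2(L-1)$. Thus
$$
\frac{R(t)^2}t\geq\frac{4(L-1)^2}L\geq F(t)+\Theta-8\,.
$$
Since $\Theta$ is arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{S3}
From now on $\om$ is the vector in the definition of nondegeneracy, and $\om=(0,0,1)$ for (NS). We begin with a classical inequality of potential theory.

\begin{lemme}\label{potential}
{\sl Let $\Omega\subset\C$ be an open disc, $I\subset\Omega$ a compact real interval, $Q\subset\Omega$ a compact set, and $q\geq1$ an integer. There is a constant $C$ such that every holomorphic function $J$ on $\Omega^q$ with $|J|\leq1$ satisfies
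$$
\int_{I^q}\log\frac1{|J(x)|}\,dx\leq C\log\frac1{|J(z)|}\qquad\hbox{for all }z\in Q^q\,.
$$}
\end{lemme}

\begin{proof}
It suffices to treat $q=1$ and to apply the result to each variable in turn. We may assume that $J\not\equiv0$ and, by rescaling, that $\Omega$ is the unit disc. Factoring out the zeros $a_i$ of $J$ gives $\log(1/|J|)=h+\sum_ig(\cdot,a_i)$, where $h\geq0$ is harmonic and
$$
g(z,a)=\frac12\log\Bigl(1+\frac{(1-|z|^2)(1-|a|^2)}{|z-a|^2}\Bigr)\,.
$$
Harnack's inequality gives $\int_Ih\leq Ch(z)$ for $z\in Q$. The formula for $g$ gives $\int_Ig(x,a)\,dx\leq C(1-|a|)\leq C'g(z,a)$ for $z\in Q$ and $|a|<1$. Summing proves the lemma.
\end{proof}

Given data $\phi$, define
\begin{equation}\label{series}
U_1=e^{t\Delta}\phi\,,\qquad U_n=\sum_{n_1+\dots+n_k=n}\cB(U_{n_1},\dots,U_{n_k})\quad(n\geq2)\,,
\end{equation}
where all $n_i\geq1$. The $m$-th Picard iterate for the data $\zeta\phi$ is a polynomial in $\zeta\in\C$, and its coefficient of $\zeta^n$ is $U_n$ as soon as $m\geq n$. If $\wh\phi$ is supported in the ball $B(\om,1/2)$, then $\wh U_n$ is supported in $B_n=B(n\om,n/2)$.

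The next proposition provides complex data of the size allowed in \eqref{hyp} for which the weighted terms $U_n$ decay at most geometrically, along a subsequence.

\begin{prop}\label{packet}
{\sl There is a constant $c_2\in\,]0,1[$ such that, for every large $L$, one can find complex data $\phi_L$ with $\wh\phi_L\in C_c^\infty(B(\om,1/2))$ and
$$
\|\wh\phi_L\|_{L^2}\leq L^{d/4+\nu}e^{-L}\,,\qquad
\limsup_{n\to\infty}\|e^{2L\om\cdot\xi}\,\wh U_n(L)\|_{L^1}^{1/n}\geq c_2\,.
$$}
\end{prop}

\begin{proof}
All constants in this proof are independent of $L$.

\smallskip\noindent\emph{Step 1: rescaled equations.} Fix $\psi\in C_c^\infty(B(0,1))$ with $\int\psi=1$, and let $\e>0$ be small. For a nondegenerate system set $S_\e={\rm Id}$ and $\psi_\e=\psi{\bf v}$. For (NS) write $p=(p_\h,p_3)$ and set
$$
S_\e={\rm diag}(\e^{-1},\e^{-1},1)\,,\qquad
\psi_\e(p)=\Bigl(i\nabla_\h\psi(p),\,-\frac{ip_\h\cdot\nabla_\h\psi(p)}{1+\e p_3}\Bigr)\,.
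$$
Define $\phi$ by
\begin{equation}\label{defphi}
\wh\phi(\om+\e p)=\e^{-d}e^{-L(1-\e^2|p|^2)}S_\e\psi_\e(p)\,.
\end{equation}
For (NS) this field is divergence free. Define $y_n(\tau,p)$ for $\tau\in[-L,0]$ by
$$
e^{2t\om\cdot\xi}\,\wh U_n(t,\xi)=\e^{-d}S_\e\,y_n(t-L,p)\,,\qquad\xi=n\om+\e p\,.
$$
Then $y_n$ is supported in $|p|\leq n$. We have $y_1=e^{\tau(1-\e^2|p|^2)}\psi_\e$, and for $n\geq2$
\begin{equation}\label{yn}
\partial_\tau y_n=\Lambda_ny_n+A_n\sum_{n_1+\dots+n_k=n}y_{n_1}\star\dots\star y_{n_k}\,,\qquad y_n(-L)=0\,.
\end{equation}
Here the convolutions are tensor valued, and
$$
\Lambda_n=2n-n^2-2(n-1)\e\,\om\cdot p-\e^2|p|^2\,,\qquad A_n=S_\e^{-1}A(n\om+\e p)S_\e^{\otimes k}\,.
$$
For a nondegenerate system, $A_n=n^\beta A(\om+\e p/n)$. For (NS), with $\tilde p=S_\e\xi=(p_\h,n+\e p_3)$,
\begin{equation}\label{An}
A_n(y\otimes y')=-i(y\cdot\tilde p)\Bigl(y'-\frac{\tilde p\cdot y'}{\xi\cdot\xi}\,(\e^2p_\h,n+\e p_3)\Bigr)\,.
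\end{equation}
In both cases $A_n$ extends holomorphically to a disc $|\e|<\e_0$, independent of $n$ and of $|p|\leq n$, on which $|A_n|\leq Cn^\beta$. For large $L$ we may therefore use \eqref{yn} to define $y_n$ for all complex $\e$ with $|\e|<2L^{-1/2}$, and $y_n$ is holomorphic in $\e$.

\smallskip\noindent\emph{Step 2: an upper bound.} For such $\e$ we have $\|y_1(\tau)\|_{L^1}\leq M_1e^\tau$. For $n\geq2$ and $|p|\leq n$ we have
$$
n-\re\Lambda_n\geq n^2-n-3|\e|n^2\geq n^2/4\,.
$$
Since $\beta<2$, induction in \eqref{yn} gives $\|y_n(\tau)\|_{L^1}\leq M_ne^{n\tau}$, where $M_n=C\sum M_{n_1}\cdots M_{n_k}$. The generating series of the $M_n$ solves $M(x)=M_1x+CM(x)^k$. By the implicit function theorem it converges near $0$, so $M_n\leq C^n$. Set
$$
\gamma_n(\e)=|{\bf v}|^{-2}\int\overline{\bf v}\cdot y_n(0,p)\,dp\qquad\hbox{or}\qquad\gamma_n(\e)=\int ip_1\,y_n^1(0,p)\,dp\,,
$$
for a nondegenerate system and for (NS) respectively. These functions are holomorphic, and
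\begin{equation}\label{gammaup}
|\gamma_n(\e)|\leq C_1^n\qquad\hbox{for }|\e|<2L^{-1/2}\,.
\end{equation}

\smallskip\noindent\emph{Step 3: positivity at $\e=0$.} We show that $\gamma_n(0)=b_n(0)$, where the functions $b_n(\tau)$ are nonnegative and satisfy $b_1=e^\tau$ and
\begin{equation}\label{bn}
b_n'\geq-n^2b_n+\sum_{n_1+\dots+n_k=n}b_{n_1}\cdots b_{n_k}\qquad(n\geq2)\,.
\end{equation}
For a nondegenerate system, integrate \eqref{yn} in $p$. By induction $\int y_n\,dp=b_n{\bf v}$, where $b_n(-L)=0$ and $b_n'=(2n-n^2)b_n+n^\beta\sum b_{n_1}\cdots b_{n_k}$ for $n\geq2$. This gives $b_n\geq0$ and \eqref{bn}.

For (NS), the range of $A_n$ in \eqref{An} is orthogonal to $\tilde p$, and $\tilde p\cdot y_1=0$. At $\e=0$ this means that $y_n^3=-p_\h\cdot y_n^\h/n$. In a convolution of $y_j(p')$ and $y_l(p'')$ with $j+l=n$ and $p'+p''=p$, we therefore have
$$
y_j(p')\cdot(p_\h,n)=y_j^\h(p')\cdot p''_\h-\frac lj\,p'_\h\cdot y_j^\h(p')\,.
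$$
Also, the last vector in \eqref{An} is vertical when $\e=0$. Hence the smooth fields $v_n(\tau,X)=\int e^{iX\cdot p}y_n^\h(\tau,p)\,dp$ satisfy
$$
\partial_\tau v_n=(2n-n^2)v_n-\sum_{j+l=n}\Bigl(v_j\cdot\nabla_\h v_l-\frac lj(\dive_\h v_j)\,v_l\Bigr)\,.
$$
Our choice of $\psi_\e$ gives $v_1(\tau,0)=0$ and $\nabla_\h v_1(\tau,0)=e^\tau{\rm Id}_2$. Evaluate the equation and its horizontal gradient at $X=0$. By induction, $v_n(\tau,0)=0$ and $\nabla_\h v_n(\tau,0)=b_n(\tau){\rm Id}_2$, where for $n\geq2$ we have $b_n(-L)=0$ and
$$
b_n'-(2n-n^2)b_n=\sum_{j+l=n}\Bigl(\frac{2l}j-1\Bigr)b_jb_l=\sum_{j+l=n}\Bigl(\frac lj+\frac jl-1\Bigr)b_jb_l\,.
$$
The last coefficients are at least $1$, which again gives $b_n\geq0$ and \eqref{bn}.

Now put $\tilde b_m=b_{1+(k-1)m}$. For $m\geq1$ we have $1+(k-1)m\leq km$. Keeping only terms with $n_3=\dots=n_k=1$ in \eqref{bn}, we get on $[-1,0]$
$$
\tilde b_m'+k^2m^2\tilde b_m\geq e^{2-k}\sum_{i+j=m-1}\tilde b_i\tilde b_j\,.
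$$
Let $g_m(\tau)=e^{-1}(m+1)c_*^m(1+\tau)^m$, where $c_*=e^{1-k}/(6(k^2+1))$. Using $\sum_{i+j=m-1}(i+1)(j+1)=m(m+1)(m+2)/6$, we have on $[-1,0]$
$$
g_m'+k^2m^2g_m\leq e^{-1}(k^2+1)m^2(m+1)c_*^m(1+\tau)^{m-1}\leq e^{2-k}\sum_{i+j=m-1}g_ig_j\,.
$$
Moreover $\tilde b_0\geq g_0$ on $[-1,0]$, and $\tilde b_m(-1)\geq0=g_m(-1)$ for $m\geq1$. By induction $\tilde b_m\geq g_m$ on $[-1,0]$. After increasing $C_1$, we conclude that
\begin{equation}\label{gammalow}
\gamma_n(0)\geq C_1^{-n}\qquad\hbox{for all }n\in1+(k-1)\mathbb N\,.
\end{equation}

\smallskip\noindent\emph{Step 4: choice of $\e$.} Apply Lemma \ref{potential} to $z\mapsto C_1^{-n}\gamma_n(zL^{-1/2})$ on the disc $|z|<2$, with $I=[1/2,1]$ and $Q=\{0\}$. By \eqref{gammaup} and \eqref{gammalow},
$$
\int_{1/2}^1\frac1n\log\frac{C_1^n}{|\gamma_n(xL^{-1/2})|}\,dx\leq C\qquad\hbox{for }n\in1+(k-1)\mathbb N\,.
$$
The integrands are nonnegative. By Fatou's lemma there is a real number $\e$ between $\frac12L^{-1/2}$ and $L^{-1/2}$ such that $\limsup|\gamma_n(\e)|^{1/n}\geq C_1e^{-2C}$. For this $\e$,
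$$
\|e^{2L\om\cdot\xi}\,\wh U_n(L)\|_{L^1}\geq\|y_n(0)\|_{L^1}\geq\frac{|\gamma_n(\e)|}{Cn}\,,
$$
while \eqref{defphi} gives $\|\wh\phi\|_{L^2}\leq C\e^{-d/2-2\nu}e^{-L}\leq C'L^{d/4+\nu}e^{-L}$. Take $\phi_L=\phi/C'$. This divides $U_n$ by $C'^n$, and the proposition follows.
\end{proof}

The next lemma transfers this information to real data, in the presence of a background $Y$. Let $\Omega=\{z\in\C:|z|<4\}$.

\begin{lemme}\label{transfer}
{\sl Let $c\in\,]0,1]$ and $\Theta\geq0$, let $L$ be large, and consider the data
$$
f_z=z_0Y+c\,(z_1\re\phi_L+z_2\im\phi_L)\,,\qquad z\in\Omega^3\,.
$$
Assume that the Fourier transforms of the Picard iterates at time $L$ converge in $L^2(|\xi|\geq1)$, uniformly in $z$, and that the solutions $U_z$ satisfy
\begin{equation}\label{apriori}
\sup_{z\in\Omega^3}\|e^{(2L-\Theta)\om\cdot\xi}\,\wh U_z(L)\|_{L^2(|\xi|\geq1)}<\infty\,.
\end{equation}
Let $R_z$ be the radius of analyticity of $U_z(L)$. Then for every $\Gamma>0$,
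$$
\bigl|\{x\in[-2,2]^3:\ R_x>2L+\Gamma\}\bigr|\leq C\,\frac{1+\Theta}\Gamma\,,
$$
where $C$ depends only on $c$ and on the system.}
\end{lemme}

\begin{proof}
Let $U_n$ be the terms \eqref{series} for $\phi_L$. For $n\geq2$ choose a measurable vector field $\chi_n$ on $B_n$ with $|\chi_n|\leq1$ and $\chi_n\cdot\wh U_n(L)=|\wh U_n(L)|$. The function
$$
J_n(z)=\int_{B_n}e^{2L\om\cdot\xi}\chi_n(\xi)\cdot\wh U_z(L,\xi)\,d\xi
$$
is a uniform limit of polynomials on $\Omega^3$, hence holomorphic. On $B_n$ we have $n/2\leq\om\cdot\xi\leq3n/2$. By \eqref{apriori} and the Cauchy-Schwarz inequality, $|J_n|\leq e^{(2\Theta+1)n}$ on $\Omega^3$ for all large $n$.

Since $f_{(0,\zeta,i\zeta)}=c\zeta\phi_L$, the coefficient of $\zeta^n$ in $J_n(0,\zeta,i\zeta)$ is $c^n\|e^{2L\om\cdot\xi}\wh U_n(L)\|_{L^1}$. By Proposition \ref{packet} and Cauchy's inequality, for infinitely many $n$ we have
$$
\max_{|\zeta|=1}|J_n(0,\zeta,i\zeta)|\geq(cc_2/2)^n\,.
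$$
For all large such $n$, Lemma \ref{potential}, with $Q$ the closed unit disc, gives
$$
\int_{[-2,2]^3}\Bigl(2\Theta+1-\frac1n\log|J_n(x)|\Bigr)dx\leq C(1+\Theta)\,,
$$
and the integrand is nonnegative. If $R_x>2L+\Gamma$, then $|J_n(x)|\leq C_xn^{d/2}e^{-\Gamma n/2}$ for large $n$, so the lower limit of the integrand at $x$ is at least $\Gamma/2$. Fatou's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{upper}}]
We use random data. Suppose that $c\in\,]0,1]$ and sequences $L_j$ and $\lam_j$ have been chosen, and put $t_j=L_j/\lam_j^2$. Define $\Phi_j$ by $\Phi_j^{\lam_j}=c\,\phi_{L_j}$. The Fourier transforms of $\re\Phi_j$ and $\im\Phi_j$ are supported in $\lam_j/2\leq|\xi|\leq3\lam_j/2$. Given real data $U_*$, a number $\eta\in\,]0,1]$ and an integer $j_0$, let
\begin{equation}\label{random}
U_0=\mu\Bigl(U_*+\sum_{j\geq j_0}\bigl(x_j\re\Phi_j+x_j'\im\Phi_j\bigr)\Bigr)\,.
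\end{equation}
Here $\mu$ is uniformly distributed in $[1,1+\eta]$, the $x_j$ and $x_j'$ are uniformly distributed in $[-1,1]$, and all these variables are independent. The data $U_0$ are real.

Fix $j$ and condition on $(x_i,x_i')_{i\neq j}$. Then $U_0^{\lam_j}=f_x$ in the notation of Lemma \ref{transfer}, with $L=L_j$,
$$
Y=\Bigl(U_*+\sum_{i\neq j}\bigl(x_i\re\Phi_i+x_i'\im\Phi_i\bigr)\Bigr)^{\lam_j}\qquad\hbox{and}\qquad x=(\mu,\mu x_j,\mu x_j')\,.
$$
The vector $x$ takes values in $[-2,2]^3$ and has density at most $1/(4\eta)$. Suppose that the assumptions of Lemma \ref{transfer} hold with some $\Theta_j$, for all values of the conditioned variables. Then Fubini's theorem gives
\begin{equation}\label{prob}
{\rm Prob}\bigl(\lam_jR(t_j)>2L_j+\Gamma\bigr)\leq\frac{C(1+\Theta_j)}{\eta\,\Gamma}\,\cdotp
\end{equation}
The event is measurable because the Picard iterates depend continuously on the random parameters.

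\smallskip\noindent(a) \emph{The case $\delta>0$.} Let $U_*\in H^s$ be real. Define $L_j$ and $\lam_j$ by \eqref{choice} with $t=t_j$ and $\Theta=4j$, and put $h_j=\lam_j^\delta L_j^{d/4+\nu}e^{-L_j}$. By \eqref{limits}, we can choose the times $t_j\leq1/j$ inductively, so small that $L_j\geq j$ is admissible in Proposition \ref{packet} and
\begin{gather*}
\tfrac12c_\delta e^{-j}\leq h_j\leq2c_\delta e^{-j}\,,\qquad\lam_j\geq\max(2,e^{L_j/(2\delta)})\,,\qquad\rho\lam_j>2\lam_{j-1}\,,\\
\|{\bf 1}_{|D|>\rho\lam_j}U_*\|_{\dot H^s}\leq c\,h_j\,,\qquad K(t_j)\geq4j+5\cdot4^j\,.
\end{gather*}
Then $\|\Phi_j\|_{H^s}\leq Cc\,h_j$. Thus \eqref{random} converges in $H^s$, and $\|U_0-U_*\|_{H^s}\leq\eta\|U_*\|_{H^s}+Ce^{-j_0}$ is as small as we wish.

For $z\in\Omega^3$, write $f_z=g_z^{\lam_j}$. The functions $g_z$ are bounded in $E^s$, uniformly in $j$, $z$ and the conditioned variables. The packets of index $i<j$ have no frequencies above $\rho\lam_j$, so
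$$
\|{\bf 1}_{|D|>\rho\lam_j}g_z\|_{\dot H^s}\leq Cc\sum_{i\geq j}h_i\leq C'c\,h_j\,,
$$
where $C'$ depends only on the system and on $s$. We fix $c$ so that $C'c\leq c_1$. For large $j$, Lemma \ref{split} and Proposition \ref{key} then give the assumptions of Lemma \ref{transfer} with $\Theta_j=2$.

Take $\Gamma=2^j$ in \eqref{prob}. By the Borel-Cantelli lemma, almost surely we have for all large $j$
$$
\frac{R(t_j)^2}{t_j}\leq\frac{(2L_j+2^j)^2}{L_j}\leq4L_j+5\cdot4^j\leq F(t_j)+K(t_j)\,.
$$
This proves (a).

\smallskip\noindent(b) \emph{The case $\delta=0$.} We use the small data theory in Kato's space. Let $p>\max(k,2/\alpha)$ and consider the norm
$$
\sup_{t>0}t^{1/p}\|U(t)\|_{\dot H^{\sk+2/p}}\,.
$$
The norm of $e^{t\Delta}f$ is at most $C\|f\|_{\dot H^{\sk}}$, and $\cB$ is bounded on this space, also for complex functions. This is the estimate in the proof of \cite[Lemma 2.1]{CGZ}; it follows from the homogeneous product law with $\theta=\alpha-2/p$ and $\kappa=1/p$, as in the proof of Proposition \ref{key}. So the Picard iterates converge globally, uniformly for complex data in a small ball of $\dot H^{\sk}$.

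Take $U_*=0$, $c=\eta=1$ and $L_j=j$. Choose $\lam_j$ so that $t_j\to0$ along even $j$, $t_j\to\infty$ along odd $j$, and $K(t_j)\geq9j^5$. The critical norm is scale invariant, so $\|\Phi_j\|_{\dot H^{\sk}}\leq Cj^{d/4+\nu}e^{-j}$. If $j_0$ is large, $U_0$ and all the data $f_z$ are as small as we wish in $\dot H^{\sk}$. The assumptions of Lemma \ref{transfer} then hold with $\Theta_j=2j$. Take $\Gamma=j^3$ in \eqref{prob}. The probabilities are summable, so almost surely
$$
\frac{R(t_j)^2}{t_j}\leq\frac{(2j+j^3)^2}j\leq K(t_j)
$$
for all large $j$. This proves (b).
\end{proof}

\section{Proof of Theorem \ref{large}}
In this section we apply Proposition \ref{key} to (NS) with $s=1$ and $f_1=0$. We shall use the following estimates for $i=0,1$ and $\tau>0$:
\begin{equation}\label{bilinear}
\|\nabla^ie^{\tau\Delta}\cP(u,v)\|_{L^2}\leq C\min\Bigl(\tau^{-\frac54-\frac i2}\|u\|_{L^2}\|v\|_{L^2}\,,\ \tau^{-\frac14-\frac i2}\|\nabla u\|_{L^2}\|\nabla v\|_{L^2}\Bigr)\,.
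\end{equation}
They follow from $L^2\cdot L^2\subset L^1$ and $\dot H^1\cdot\dot H^1\subset\dot H^{1/2}$. The second bound implies that real or complex mild solutions are unique in $L^\infty([0,T];H^1)$. It also shows that, for large $L$ and data with $\|f\|_{H^1}\leq c_0L^{5/4}e^{-L}$, the Picard iterates converge in $L^\infty([0,L];H^1)$. Proposition \ref{key} therefore applies to any solution in this class with such data.

Fix $\Theta\geq0$ and set, for large $t$,
\begin{equation}\label{choice2}
L=\tfrac14\bigl(G(t)-\Theta\bigr)\,,\qquad\lam=(L/t)^{1/2}\,.
\end{equation}
As $t\to\infty$ we have $\lam\to0$ and
\begin{equation}\label{limits2}
\frac{\lam^{\sigma+1/2}}{L^{5/4}e^{-L}}=\Bigl(\frac L{\log t}\Bigr)^{\frac\sigma2-1}e^{-\Theta/4}\to\Bigl(\frac{2\sigma+1}4\Bigr)^{\frac\sigma2-1}e^{-\Theta/4}\,.
\end{equation}
Note also that $\|f^\lam\|_{H^1}\leq C(\lam^{1/2}\|f\|_{L^2}+\lam^{-1/2}\|\nabla f\|_{L^2})$.

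\smallskip\noindent(a) \emph{The lower bound.} The solution $u$ is continuous with values in $H^1$ for positive times and satisfies the energy equality (see \cite{BCD,LR}). Hence there is a time $t_0\in[\lam^{-2},2\lam^{-2}]$ such that
$$
\|u(t_0)\|_{L^2}+\lam^{-1}\|\nabla u(t_0)\|_{L^2}\leq C\|u(\lam^{-2})\|_{L^2}\leq C_u\lam^\sigma\,.
$$
The function $f=u(t_0)^\lam$ then satisfies $\|f\|_{H^1}\leq C_u\lam^{\sigma+1/2}$. Let $L'=L-\lam^2t_0\in[L-2,L-1]$. By \eqref{limits2}, if $\Theta$ is large enough depending on $u$, then $\|f\|_{H^1}\leq c_0L'^{5/4}e^{-L'}$ for all large $t$. Proposition \ref{key}, applied on an interval of length $L'$, gives $\lam R(t)\geq2(L-3)$. Therefore
$$
\frac{R(t)^2}t\geq4L-24=G(t)-\Theta-24\,.
$$

\smallskip\noindent(b) \emph{Optimality.} Let $0<\sigma\leq5/2$, and let $Z\subset C([0,\infty[;H^1)$ be the space with norm
$$
\|u\|_Z=\sup_{t\geq0}\sum_{i=0}^1(1+t)^{(\sigma+i)/2}\|\nabla^iu(t)\|_{L^2}\,.
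$$
The map $\cB$ is bounded on $Z$. For $t\leq1$ this follows from the second bound in \eqref{bilinear}. For $t\geq1$, use the first bound on $[0,t/2]$ and the second on $[t/2,t]$. For $u,v$ in the unit ball of $Z$ this gives
$$
\|\nabla^i\cB(u,v)(t)\|_{L^2}\leq Ct^{-\frac54-\frac i2}\int_0^{t/2}(1+t')^{-\sigma}dt'+Ct^{-\frac14-\frac i2-\sigma}\leq Ct^{-\frac{\sigma+i}2}\,,
$$
where the last step uses $\sigma\leq5/2$.

Define $L_j$ and $\lam_j$ by \eqref{choice2} with $t=t_j$ and $\Theta=0$. Choose $t_j\to\infty$ with $t_1$ large, $\lam_1\leq1$ and $\lam_{j+1}\leq\lam_j/2$. Consider the random data \eqref{random} with $U_*=0$ and $\eta=j_0=1$. By \eqref{limits2}, $\|\Phi_j\|_{L^2}\leq Cc\lam_j^\sigma$. Any linear combination $g$ of the $\re\Phi_j$ and $\im\Phi_j$ with complex coefficients of modulus at most $4$ thus satisfies
$$
\|\nabla^ie^{t\Delta}g\|_{L^2}\leq Cc\sum_j\lam_j^{\sigma+i}e^{-t\lam_j^2/4}\leq Cc\,(1+t)^{-(\sigma+i)/2}\,,
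$$
since $\sigma>0$ and the sequence $\lam_j$ is lacunary. For small $c$ the Picard iterates converge in $Z$, uniformly in $g$, to a solution $u$ with $\|u\|_Z\leq Cc$. In particular, the data \eqref{random} generate real global solutions with the required decay.

For every such $g$ and every $j$, \eqref{limits2} gives
$$
\|u^{\lam_j}(1)\|_{H^1}\leq Cc\lam_j^{\sigma+1/2}\leq c_0(L_j-1)^{5/4}e^{-(L_j-1)}\,,
$$
provided $c$ is fixed small enough. Apply Proposition \ref{key} to $u^{\lam_j}$ on the time interval $[1,L_j]$. This gives \eqref{apriori} with $L=L_j$ and $\Theta=4$, and the convergence required in Lemma \ref{transfer} follows from the convergence in $Z$. Hence \eqref{prob} holds with $\Theta_j=4$.

Fix $\Gamma$ so large that the right-hand side of \eqref{prob} is at most $1/2$. By Fatou's lemma, with probability at least $1/2$ we have $\lam_jR(t_j)\leq2L_j+\Gamma$ for infinitely many $j$. For these $j$,
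$$
\frac{R(t_j)^2}{t_j}\leq G(t_j)+4\Gamma+\frac{\Gamma^2}{L_j}\,\cdotp
$$
Together with (a), this proves (b).\qed

\end{document}
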